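\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\horn}{\operatorname{Horn}}
\newcommand{\sing}{\operatorname{Singular}}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Horn's problem on an elliptic curve}
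\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The additive and multiplicative Horn problems are attached to two degenerate plane cubics. We solve the corresponding problem on any real curve of arithmetic genus one, for eigenvalues and for singular values. In elliptic logarithms, the zeros of a hyperbolic matrix function are described exactly by Horn's inequalities, and Abel's theorem replaces the trace identity. On a smooth curve, the determinant pushes Lebesgue measure forward to the Horn volume function. We also prove an elliptic version of the theorem of Agnihotri--Woodward and Belkale on products of unitary matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pgot$ be one of the following spaces: the real symmetric $n\times n$ matrices, the Hermitian $n\times n$ matrices, or the complex $p\times q$ matrices with $p\geq q$. It is the isotropy representation of a symmetric space, with compact group $K=O(n)$, $U(n)$ or $U(p)\times U(q)$. For $A\in\pgot$, let $\lambda(A)$ be the decreasing list of its eigenvalues, or of its $q$ singular values in the rectangular case. For $d\geq 3$ put
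$$
\Vcal=\{A\in\pgot^d;\ A_1+\cdots+A_d=0\},\qquad
\Ccal_d(\pgot)=\{(\lambda(A_1),\ldots,\lambda(A_d));\ A\in\Vcal\}.
$$
The set $\Ccal_d(\pgot)$ is a polyhedral cone whose inequalities are known. For Hermitian matrices and $d=3$ it is the cone $\horn(n)$, described conjecturally by Horn \cite{Horn} and determined by Klyachko \cite{Kl98} and Knutson--Tao \cite{KT}. Real symmetric matrices give the same cone \cite{Fulton,OSS}. For rectangular matrices and $d=3$ it is the cone $\sing(p,q)$ studied by Paradan \cite{Paradan}; see also \cite{KLM,OSS}.

These problems can be phrased in terms of plane curves. The spectra of $A$, $B$ and $A+B$ record where the curve $\det(x_0+x_1A+x_2B)=0$ meets three concurrent lines. The multiplicative problem records where such a curve meets a triangle \cite{Speyer}. By Thompson's conjecture, proved by Klyachko \cite{Kl00}, the two problems have the same answer once one takes logarithms. Three concurrent lines and a triangle are degenerate cubics, with additive and multiplicative group laws. We show that the answer persists on every cubic.

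Recall that a real form $h$ is {\em hyperbolic} with respect to a vector $e$ if $h(e)>0$ and $h(x+ze)$ has only real roots $z$ for all real $x$. Its {\em hyperbolicity cone} is the component of $\{h\neq0\}$ that contains $e$.

\begin{theorem}\label{theo:cubic}
Let $E$ be a reduced real plane cubic with invariant differential $\omega$. Let $\{s=0\}$ be a line meeting $E$ in three distinct real points $o_1,o_2,o_3$. Let $I_1,I_2,I_3$ be disjoint closed arcs of smooth real points, with $o_j$ interior to $I_j$, and lift their endpoints to the plane $s=1$ of $\R^3$. Choose points $u_{j,1},\ldots,u_{j,n}$ in the interior of each $I_j$. The following are equivalent.
\begin{enumerate}
\item The divisor $\sum u_{j,k}$ is cut out on $E$ by a hyperbolic form of degree $n$ whose hyperbolicity cone contains the six endpoints.
\item The three lists $\big(\int_{o_j}^{u_{j,k}}\omega\big)_{1\leq k\leq n}$, put in decreasing order, form a point of $\horn(n)$.
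\end{enumerate}
\end{theorem}

For $n=1$ this is the addition law on the cubic. For $n>1$ Abel's theorem gives the trace identity, and hyperbolicity imposes Horn's inequalities and nothing more.

\subsection{Hyperbolic matrix functions}\label{sec:setting}

Let $E$ be a reduced, geometrically connected projective curve over $\R$ whose dualizing sheaf is trivial, with real generator $\omega$. It may be singular or reducible. Let $I_1,\ldots,I_d$ be disjoint closed arcs of smooth real points. Choose an interior point $o_j$ of each, and put $D=o_1+\cdots+o_d$. On $I_j$ we use the coordinate
$$
t=\int_{o_j}\omega .
$$
The {\em mean} of a function is the average of its values at the $2d$ endpoints of the arcs.

By Serre duality, for each $A\in\Vcal$ there is a unique $X_A\in H^0(E,\Ocal(D))\otimes\pgot$ of mean zero such that $X_A\,\omega$ has residue $A_j$ at $o_j$. On a smooth curve, $X_A(u)$ is $\sum_jA_j\,\zeta(u-o_j)$ up to a constant, where $\zeta$ is the Weierstrass function.

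In the rectangular case we put $n=p+q$ and identify $A\in\pgot$ with the Hermitian matrix $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. In this case we also assume that $E$ has a real involution $\iota$ with $\iota^*\omega=-\omega$, $\iota(o_j)=o_j$ and $\iota(I_j)=I_j$. By uniqueness, $X_A\circ\iota=-X_A$.

\begin{definition}
A section $M$ of $\Ocal(D)$ with values in Hermitian matrices is {\em hyperbolic} if, viewed as a rational function, it is positive definite at the $2d$ endpoints. We put
$$
M_A=1-X_A,\qquad \Vcal^+=\{A\in\Vcal;\ M_A\ \hbox{is hyperbolic}\}.
$$
\end{definition}

The set $\Vcal^+$ is an open convex neighbourhood of $0$. Every hyperbolic section is congruent to one of mean $1$.

A {\em zero} of $M$ is a zero of the section $\det M$ of $\Ocal(nD)$. On $I_j$ it is thus a zero of $\det(tM)$. We shall see that a hyperbolic section has exactly $n$ zeros in each arc. Their coordinates, in decreasing order, form the {\em spectrum}
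$$
\lambda_E(A)=(\lambda^1,\ldots,\lambda^d)
$$
of $M_A$. In the rectangular case the zeros in $I_j$ are symmetric about $0$, and $0$ occurs at least $p-q$ times. We then keep the $q$ largest.

\subsection{Statement of the results}

Let $S$ be the vector space of $d$-tuples of lists of $n$ real numbers with total sum zero. In the rectangular case let $S=(\R^q)^d$. Let $\Bcal\subset S$ be the set of tuples of decreasing lists (nonnegative in the rectangular case) such that all entries of $\lambda^j$ are interior to $t(I_j)$.

A point of $S$ is {\em generic} if the entries of each list are distinct and
\begin{itemize}
\item in the square cases, no proper nonempty subfamily of the $nd$ entries has sum zero;
\item in the rectangular case, the $qd$ entries satisfy no nontrivial linear relation with coefficients in $\{0,\pm1\}$.
\end{itemize}

\begin{theorem}\label{theo:main}
The map $\lambda_E:\Vcal^+\to\Bcal$ is proper, and its image is $\Ccal_d(\pgot)\cap\Bcal$. For generic $\lambda\in\Bcal$, the fibre $\lambda_E^{-1}(\lambda)$ is $K$-equivariantly diffeomorphic to
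$$
F_\lambda=\{A\in\Vcal;\ \lambda(A_j)=\lambda^j\ \hbox{for all }j\}.
$$
\end{theorem}

No smallness is assumed: the arcs only have to be disjoint.

The agreement between the two problems extends to volumes. Let $\pgot$ be the space of Hermitian matrices. For generic $\lambda$, the quotient $F_\lambda/U(n)$ is a symplectic reduction of a product of coadjoint orbits. Let $V(\lambda)$ be its volume, with $V=0$ outside $\Ccal_d(\pgot)$. This piecewise polynomial function governs the law of the spectrum of a sum of random matrices, and the growth of Littlewood--Richardson coefficients; see \cite{CMZ}.

Let $\Mcal^+$ be the open cone of all hyperbolic Hermitian sections. The group $SL_n(\C)$ acts properly on it by congruence, so Lebesgue measure and Haar measure define a measure $m$ on the quotient. Let $\Hcal^+$ be the set of $h\in H^0(E,\Ocal(nD))$ that are positive at the endpoints and have $n$ zeros in each arc. Write $\lambda(h)$ for the coordinates of these zeros.

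\begin{theorem}\label{theo:volume}
Suppose that $E$ is smooth. There is a constant $c>0$ such that the image of $m$ under $\det:\Mcal^+/SL_n(\C)\to\Hcal^+$ is
$$
c\,V(\lambda(h))\,dh ,
$$
where $dh$ is Lebesgue measure on $H^0(E,\Ocal(nD))$.
\end{theorem}

In our third result the zeros move around whole circles. Let $0<r<1$. We call {\em Ahlfors function} a holomorphic function $b$ on the annulus $r\leq|z|\leq r^{-1}$ that maps each boundary circle bijectively onto the unit circle. It extends by reflection to a function of degree two on $\C^*/r^{4\Z}$. By Abel's theorem it has a {\em phase} $\gamma\in\R/2\pi\Z$, characterized by
$$
b(r^{-1}e^{i\alpha})=b(re^{i\beta})\quad\Longleftrightarrow\quad\alpha+\beta=\gamma .
$$
Let $b_1,\ldots,b_n$ be Ahlfors functions with phases $\gamma_1,\ldots,\gamma_n$, and put $B={\rm diag}(b_1,\ldots,b_n)$. For $U\in U(n)$, the function $\det(U-B(z))$ has $n$ zeros on each boundary circle.

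\begin{theorem}\label{theo:unitary}
Let $\alpha,\beta\in(\R/2\pi\Z)^n$. The following are equivalent.
\begin{enumerate}
\item For some $U\in U(n)$, the zeros of $\det(U-B(z))$ are the points $r^{-1}e^{i\alpha_k}$ and $re^{i\beta_k}$.
\item There are $U_1,U_2\in U(n)$ such that $U_1$, $U_2$ and $U_1U_2$ have eigenvalues $(e^{i\alpha_k})$, $(e^{i\beta_k})$ and $(e^{i\gamma_k})$.
\end{enumerate}
\end{theorem}

The second condition is described by the quantum Horn inequalities of Agnihotri--Woodward \cite{AW} and Belkale \cite{Belkale}.

\subsection{Comparison with earlier work}

For a triangle of lines, Theorem \ref{theo:main} recovers Thompson's conjecture. That case was proved in \cite{Kl00} and, by other methods and for other groups, in \cite{AMW,EL,KLM}. Speyer \cite{Speyer} studied it through Vinnikov curves, and his paper suggests the point of view taken here. Those proofs use a matrix group or its symmetric space, and no such object is given when $E$ is smooth. To our knowledge, the results above are new for smooth curves.

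The overall strategy goes back to Horn \cite{Horn}, who showed that critical points of the spectral map are decomposable matrices. Our main observation is that this property follows from the triviality of the dualizing sheaf. We then deform to the linear problem, in the spirit of \cite{AMW,EL}. Our notion of hyperbolicity is modelled on that of Duffin \cite{Duffin} and Markus \cite{Markus} for matrix polynomials. Theorem \ref{theo:volume} uses the argument of Duistermaat--Heckman \cite{DH}, applied to a two-form of the kind known from Poisson structures on moduli of bundles over elliptic curves \cite{Polishchuk}. We construct this form directly.

We identify the new problems with the classical ones, and we do not reprove the classical lists of inequalities. Exceptional symmetric spaces and overlapping arcs are not treated.

\subsection{The singular Horn cone}

Here is the rectangular case in Weierstrass coordinates. Let $f(x)=(x-e_1)(x-e_2)(x-e_3)$ with $e_1<e_2<e_3$, and put $\varpi=\int_{e_1}^{e_2}dx/2\sqrt f$. Consider complex $p\times q$ matrices $P,Q$ such that
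\begin{equation}\label{eq:gap}
\|Px_0+Q\|^2<f(x_0)\quad\hbox{for some }x_0\in(e_1,e_2),
\end{equation}
in operator norm. The polynomial
$$
\det\big(f(x)-(Px+Q)^*(Px+Q)\big)
$$
then has $q$ roots $x_{j,k}$ in each of the intervals $[e_1,x_0)$, $(x_0,e_2]$, $[e_3,\infty)$, numbered $j=1,2,3$. Let $\tau^j$ be the decreasing list of the numbers $\big|\int_{e_j}^{x_{j,k}}dx/2\sqrt f\,\big|$.

\begin{corollary}\label{coro:singular}
The triples $(\tau^1,\tau^2,\tau^3)$ obtained in this way are exactly the points of $\sing(p,q)$ with $\tau^1_1+\tau^2_1<\varpi$.
\end{corollary}

Thus the inequalities of \cite{Paradan} give the matrix form of Euler's addition theorem. The proof is in \S\ref{sec:examples}, which also contains an application to matrix polynomials.

\section{Critical points of the spectral map}

\subsection{Zeros and Abel's relation}

Let $\Ecal$ be a vector bundle of rank $n$ on $E_\C$. Let $M:\Ocal^n\to\Ecal$ be invertible outside a finite set $Z$ of smooth points. For a function $a:Z\to\C$ and a morphism $H:\Ocal^n\to\Ecal$, put
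$$
\ell_a(H)=\sum_{u\in Z}a(u)\,\Res_u\tr(M^{-1}H)\,\omega .
$$
Let $t$ be a primitive of $\omega$ near $u$. The sum of the coordinates of the zeros near $u$ is $\frac1{2\pi i}\oint t\,d\log\det M$. Integrating by parts, we see that its derivative in the direction $H$ is $-\Res_u\tr(M^{-1}H)\,\omega$. Hence $-\ell_a$ is the differential of the sum of the zeros weighted by $a$. By the residue theorem, $\ell_1=0$.

\begin{lemma}\label{lem:zeros}
Let $M$ be a hyperbolic section of size $n$.
\begin{enumerate}
\item $M$ has $n$ zeros in the interior of each arc and no others. The multiplicity of a zero $u$ is $\dim\ker M(u)$.
\item On $I_j$, the matrix $tM$ is negative definite before the first zero and positive definite after the last.
\item The sum of the coordinates of all the zeros is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hermitian matrix $tM$ is analytic on $I_j$. It is negative definite at the left endpoint and positive definite at the right one. So each of its $n$ ordered eigenvalues vanishes somewhere, and $\sum_{u\in I_j}\dim\ker M(u)\geq n$. The multiplicity of a zero is at least the dimension of the kernel.

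On an irreducible component containing $k\geq1$ arcs, $\Ocal(nD)$ has degree $nk$. So all these inequalities are equalities, and that component contains no other zero. On a component containing no arc, $M$ is constant. It is invertible there because $E_\C$ is connected. This proves 1, and 2 follows.

The hyperbolic sections form a convex set. The sum of the zeros is constant on it, since $\ell_1=0$, and it vanishes for $M=1$. This proves 3.
\end{proof}

\subsection{A consequence of Serre duality}

\begin{lemma}\label{lem:duality}
Suppose that $\ell_a(H)=0$ for every $H:\Ocal^n\to\Ecal$. Then there are a constant matrix $Y$ and an endomorphism $Y'$ of $\Ecal$ such that
$$
Y'M=MY,\qquad Yv=a(u)\,v\quad\hbox{for }u\in Z,\ v\in\ker M(u).
$$
\end{lemma}

\begin{proof}
The principal parts of $a(u)M^{-1}$ at the points $u\in Z$ define a class in the group $H^1(E_\C,{\rm Hom}(\Ecal,\Ocal^n))$. Since $\omega$ trivializes the dualizing sheaf, the hypothesis says that this class is zero. So there is a rational section $R$ of ${\rm Hom}(\Ecal,\Ocal^n)$, regular outside $Z$, such that $R_u=R-a(u)M^{-1}$ is regular at each $u\in Z$.

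Put $Y=RM$ and $Y'=MR$. Near $u$ we have $Y=a(u)+R_uM$ and $Y'=a(u)+MR_u$. So both are regular everywhere, and $Y$ is constant. The stated identities follow.
\end{proof}

\subsection{Generic spectra are regular values}

\begin{proposition}\label{prop:submersion}
If $\lambda_E(A)$ is generic, then $\lambda_E:\Vcal^+\to S$ is a submersion at $A$. The same holds for the map $A\mapsto(\lambda(A_1),\ldots,\lambda(A_d))$ on $\Vcal$, and this map takes some generic value.
\end{proposition}

\begin{proof}
The zeros recorded by $\lambda_E(A)$ are simple, so $\lambda_E$ is smooth near $A$. Put $M=M_A$. Represent a linear form on $S$ by a real function $a$ on the zeros of $M$. In the rectangular case we take $a$ odd under $\iota$. Suppose that this form kills the image of the differential. Then $\ell_a(X_{A'})=0$ for all $A'\in\Vcal$.

We first show that $\ell_a=0$. For a constant matrix $T$ we have $\ell_a(TM+MT)=0$, because $\tr(M^{-1}(TM+MT))$ is constant.
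\begin{itemize}
\item In the Hermitian case, a Hermitian section of mean $2T$ differs from $TM+MT$ by some $X_{A'}$. So $\ell_a$ kills all Hermitian sections, and these span all sections over $\C$.
\item In the real case, the same argument applies to symmetric sections. Antisymmetric sections are killed because $M^{-1}$ is symmetric.
\item In the rectangular case, let $J={\rm diag}(1_p,-1_q)$. The involution $H\mapsto J(H\circ\iota)J$ fixes $M$. It preserves $\ell_a$, since $a$ and $\omega$ are both odd. So $\ell_a$ kills the anti-invariant sections. An $\iota$-even section of $\Ocal(D)$ has no pole and is constant. Hence an invariant Hermitian section is the sum of some $X_{A'}$ and of $TM+MT$, with $T$ block diagonal. It is killed too.
\end{itemize}

Lemma \ref{lem:duality}, with $\Ecal=\Ocal(D)^n$, gives constant matrices with $Y'M=MY$. Taking means, we get $Y'=Y$. Let $c$ be a value of $a$. The space $W=\ker(Y-c)$ is stable under $M$, and so is $W^\perp$ because $M$ is Hermitian. The restriction of $M$ to $W$ is hyperbolic. Its zeros are exactly the zeros $u$ of $M$ with $a(u)=c$, with the same multiplicities. By Lemma \ref{lem:zeros}, their coordinates have sum zero.

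In the square cases, genericity forces $a$ to be constant. In the rectangular case, a level set with $c\neq0$ contains no point $o_j$ and at most one of $u,\iota(u)$. It would give a relation with coefficients $\pm1$, so $a=0$. In all cases the linear form on $S$ is zero.

For the linear problem, let $a_j$ be the part of $a$ defined on the spectrum of $A_j$. The hypothesis reads $\sum_j\tr(a_j(A_j)A'_j)=0$ for all $A'\in\Vcal$. So the matrices $a_j(A_j)\in\pgot$ all equal one matrix $Y$, which commutes with each $A_j$. Taking the trace of $\sum_jA_j$ on the eigenspaces of $Y$, we conclude as before.

It remains to find a generic value. In the square cases, choose $A\in\Vcal$ with simple spectra such that $A_1,A_2$ have no common nontrivial invariant subspace. This is possible since $d\geq3$. Then $Y$ must be scalar, so the map is open near $A$. In the rectangular case, take diagonal matrices whose $k$-th entries are the sides of a closed $d$-gon in $\C$. The side lengths fill an open set.
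\end{proof}

\section{Proof of the main theorem}

\subsection{The scalar case}

\begin{lemma}\label{lem:scalar}
For $\pgot=\R$, the map $\lambda_E:\Vcal^+\to\Bcal$ is a diffeomorphism, tangent to the identity at $0$.
\end{lemma}

\begin{proof}
A section is determined by its divisor and its mean, so $\lambda_E$ is injective. By Lemma \ref{lem:duality} with $n=1$, the form $\ell_a$ vanishes only for constant $a$. So $\lambda_E$ is a local diffeomorphism. The zero in $I_j$ solves $t=tX_A(t)$, so it equals $A_j+O(|A|^2)$.

Let $\lambda\in\Bcal$. For $0\leq\varepsilon\leq1$, let $D_\varepsilon$ be the divisor with coordinates $\varepsilon\lambda$. The tangent space of ${\rm Pic}^0(E)$ is dual to $\R\omega$, and the derivative of $\varepsilon\mapsto\Ocal(D_\varepsilon-D)$ pairs with $\omega$ to $\sum_j\lambda^j=0$. So $D_\varepsilon$ is linearly equivalent to $D$. The real sections of $\Ocal(D)$ that vanish on $D_\varepsilon$ therefore form a line, which depends continuously on $\varepsilon$. Choose a continuous generator $f_\varepsilon$ with $f_0=1$. It never vanishes at an endpoint, so $f_1$ is hyperbolic. Its spectrum is $\lambda$.
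\end{proof}

\subsection{Deformation to the linear problem}

Put
$$
\widetilde\Vcal=\{(\varepsilon,A)\in[0,1]\times\Vcal;\ \varepsilon A\in\Vcal^+\}.
$$
Let $\widetilde\Bcal$ be the set of pairs $(\varepsilon,\lambda)\in[0,1]\times S$ such that the lists of $\lambda$ are decreasing (and nonnegative in the rectangular case) and $\varepsilon\lambda\in\Bcal$. Define
$$
\Lambda(\varepsilon,A)=\varepsilon^{-1}\lambda_E(\varepsilon A)\quad(\varepsilon>0),\qquad
\Lambda(0,A)=(\lambda(A_1),\ldots,\lambda(A_d)).
$$
On $I_j$ write $\hat A_j(t)=tX_A(t)$. This function is analytic, and $\hat A_j(0)=A_j$. At $t=\varepsilon\tau$ we have
\begin{equation}\label{eq:rescale}
tM_{\varepsilon A}=\varepsilon\big(\tau-\hat A_j(\varepsilon\tau)\big).
\end{equation}
So for all $\varepsilon\geq0$, the $j$-th list of $\Lambda(\varepsilon,A)$ is given by the solutions of $\det(\tau-\hat A_j(\varepsilon\tau))=0$ with $\varepsilon\tau\in t(I_j)$. These solutions are bounded by $\max_{I_j}\|\hat A_j\|$. Hence $\Lambda$ is continuous, by Hurwitz's theorem. It is smooth up to $\varepsilon=0$ wherever its value is generic.

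\begin{lemma}\label{lem:proper}
The map $\Psi=(\varepsilon,\Lambda):\widetilde\Vcal\to\widetilde\Bcal$ is proper.
\end{lemma}

\begin{proof}
For $\pgot=\R$ it is a homeomorphism. Indeed, by Lemma \ref{lem:scalar}, the inverse map $(\varepsilon,\lambda)\mapsto(\varepsilon,\varepsilon^{-1}\lambda_E^{-1}(\varepsilon\lambda))$ extends continuously to $\varepsilon=0$.

In general, let $\Psi(\varepsilon,A)$ range in a compact set. For a unit vector $v\in\C^n$, consider the scalar tuple $A^v=(v^*A_jv)_j$. The section $M_{\varepsilon A^v}=v^*M_{\varepsilon A}v$ is hyperbolic. By point 2 of Lemma \ref{lem:zeros}, its zero in $I_j$ lies between the extreme zeros of $M_{\varepsilon A}$ in $I_j$. For $\varepsilon=0$, likewise, $v^*A_jv$ lies between the extreme eigenvalues of $A_j$.

By the scalar case, $(\varepsilon,A^v)$ therefore stays in a compact subset of the scalar domain, independent of $v$. So $A$ is bounded, and there is $\delta>0$ with $M_{\varepsilon A}\geq\delta$ at all the endpoints. Thus $(\varepsilon,A)$ stays in a compact subset of $\widetilde\Vcal$.
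\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

The map $\lambda_E$ is proper, by Lemma \ref{lem:proper} at $\varepsilon=1$. Let $\lambda\in\Bcal$ be generic. The segment $[0,1]\times\{\lambda\}$ lies in $\widetilde\Bcal$, so $\Lambda^{-1}(\lambda)$ is compact. Genericity is invariant under scaling. By Proposition \ref{prop:submersion}, each map $\Lambda(\varepsilon,\cdot)$ is therefore a submersion along $\Lambda^{-1}(\lambda)$. It follows that
$$
\varepsilon:\Lambda^{-1}(\lambda)\longrightarrow[0,1]
$$
is a proper submersion. The flow of a $K$-invariant lift of $\partial/\partial\varepsilon$ identifies its fibres over $0$ and $1$. These are $F_\lambda$ and $\lambda_E^{-1}(\lambda)$. In particular, $\lambda_E(\Vcal^+)$ and $\Ccal_d(\pgot)\cap\Bcal$ have the same generic points. Such points exist, by Proposition \ref{prop:submersion} and scaling.

Both sets are closed in $\Bcal$, so it suffices to show that their generic points are dense. Let $\Delta$ be the square of the product of the linear forms that occur in the definition of genericity. It is invariant under permutations within each list, and under sign changes in the rectangular case. So it is a polynomial in the power sums of the zeros in each arc. These are contour integrals, hence $\Delta\circ\lambda_E$ is real analytic on the connected set $\Vcal^+$. It is not identically zero, so it is nonzero on a dense subset. The same argument applies to the linear problem. This proves Theorem \ref{theo:main}.

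\section{The volume function}

In this section $E$ is smooth and $n\geq2$; the case $n=1$ of Theorem \ref{theo:volume} is trivial. We first work over $\C$. Let $\Mcal$ be the space of all $n\times n$ matrices of sections of $\Ocal(D)$, and let $\Hcal=H^0(E_\C,\Ocal(nD))$. Their dimensions are $dn^2$ and $dn$. The group $G=SL_n\times SL_n$ acts on $\Mcal$ by left and right multiplication, and $\det:\Mcal\to\Hcal$ is invariant. Define $g$ by
$$
2g=dn^2-dn-2(n^2-1).
$$
When $d$ denotes a differential, it is taken with respect to $M$.

\subsection{A closed two-form}

Let $\Mcal'$ be the set of $M$ such that $\det M\neq0$ in $\Hcal$ and $M(x)$ has corank at most one for all $x\in E_\C$. Its complement has codimension at least two. Indeed, corank at least two at a given point is a condition of codimension four, and the values of $M$ at two distinct points are independent.

Fix $M_0\in\Mcal'$. Around each of its zeros, choose a small disc, a coordinate $t$ with $dt=\omega$, and a trivialization of $\Ocal(D)$. Choose also constant bases of the source and the target in which
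$$
M=\begin{pmatrix}m&\xi\\ \eta&N\end{pmatrix},
$$
with $N$ invertible of size $n-1$ on the disc for all $M$ near $M_0$. Put
$$
x=-N^{-1}\eta,\qquad y=-\xi N^{-1},\qquad f=m-\xi N^{-1}\eta .
$$
Define a holomorphic two-form near $M_0$ by
\begin{equation}\label{eq:omega0}
\Omega_0=\sum_{\rm discs}\frac1{2\pi i}\oint\frac{dy\wedge N\,dx}{f}\ \omega ,
\end{equation}
where $dx$ and $dy$ are taken at a fixed point of the contour.

\begin{lemma}\label{lem:closed}
The form $\Omega_0$ is closed.
\end{lemma}

\begin{proof}
We have
$$
\begin{pmatrix}1&y\\0&1\end{pmatrix}M\begin{pmatrix}1&0\\x&1\end{pmatrix}=\begin{pmatrix}f&0\\0&N\end{pmatrix}.
$$
So $M^{-1}dM$ is conjugate to
$$
\begin{pmatrix}df/f&-dy\,N/f\\-dx&N^{-1}dN\end{pmatrix}.
$$
Expanding the cube gives
$$
\tr(M^{-1}dM)^3=\tr(N^{-1}dN)^3-3\,d\Big(\frac{dy\wedge N\,dx}{f}\Big).
$$
The first term on the right is holomorphic on the disc. The left side is a rational function on $E_\C$ with all its poles in the discs. The residue theorem gives $d\Omega_0=0$.
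\end{proof}

Suppose now that $M$ has simple zeros $u_1,\ldots,u_{nd}$, with coordinates $t_k=t_k(M)$. A {\em framing} is a choice of nonzero column and row vectors with $M(u_k)v_k=0$ and $w_kM(u_k)=0$. Write $M_k=M(u_k)$ and $M_k'=\partial_tM(u_k)$. On the space of framed matrices put
\begin{equation}\label{eq:omega}
\Omega=\sum_k\frac{dw_k\wedge M_k\,dv_k+dt_k\wedge(w_kM'_k\,dv_k-dw_k\,M'_kv_k)}{w_kM'_kv_k}.
\end{equation}
This expression does not depend on the trivializations or on the constant bases. Replacing $(v_k,w_k)$ by $(\kappa v_k,\kappa'w_k)$ adds to it the term
\begin{equation}\label{eq:gauge}
dt_k\wedge d\log(\kappa/\kappa').
\end{equation}

\begin{lemma}\label{lem:basic}
The form $\Omega$ is closed, and it is basic for $GL_n\times GL_n$. For a suitable local framing it pulls back to $\Omega_0$.
\end{lemma}

\begin{proof}
Take $v=\binom1x$ and $w=(1,y)$, evaluated at $u_k$. We have $Mv=\binom f0$ and $wM=(f,0)$. Differentiating in $t$ gives, at $u_k$,
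$$
\partial_tf=wM'v,\qquad dw\,M\,\partial_tv=-dw\,M'v,\qquad \partial_tw\,M\,dv=-wM'dv .
$$
The residue at $u_k$ in (\ref{eq:omega0}) is
$$
(dw_k-\partial_tw\,dt_k)\wedge M_k\,(dv_k-\partial_tv\,dt_k)\,/\,\partial_tf .
$$
By the three identities above, this is the $k$-th term of (\ref{eq:omega}). So this framing pulls $\Omega$ back to $\Omega_0$. By Lemma \ref{lem:closed} and (\ref{eq:gauge}), $\Omega$ is closed.

The form $\Omega$ is invariant under $GL_n\times GL_n$. Its contraction with the vector field $\delta M=MT$, $\delta v_k=-Tv_k$, $\delta w_k=0$ is
$$
\sum_k\frac{(dw_k\,M_k+dt_k\,w_kM'_k)\,Tv_k}{w_kM'_kv_k}
=-\sum_k\frac{w_k\,(dM)(u_k)\,Tv_k}{w_kM'_kv_k}
=-\sum_k\Res_{u_k}\tr(M^{-1}dM\,T)\,\omega .
$$
The first equality comes from differentiating $w_kM(u_k)=0$. The last sum vanishes by the residue theorem. Left multiplication is treated in the same way.
\end{proof}

By (\ref{eq:gauge}), the restriction of $\Omega$ to a fibre of $\det$ does not depend on the framing.

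\subsection{Comparison with Lebesgue measure}

Let $dh$ be a constant volume form on $\Hcal$. Let $\nu$ be the contraction of a constant volume form on $\Mcal$ with the vector fields of a basis of ${\rm Lie}(G)$. It is a $G$-basic form of degree $2g+dn$. It vanishes exactly where the stabilizer is infinite.

\begin{lemma}\label{lem:constant}
There is a constant $c_0$ such that $\Omega_0^{\,g}\wedge\det^*dh=c_0\,\nu$.
\end{lemma}

\begin{proof}
Where the zeros are simple, two choices of $\Omega_0$ differ by terms (\ref{eq:gauge}). Their product with $\det^*dh$ is zero. So the left side is a globally defined holomorphic form on $\Mcal'$. It is $G$-basic by Lemma \ref{lem:basic}. It therefore equals $F\nu$, with $F$ holomorphic on the part of $\Mcal'$ where the stabilizer is finite.

We check that the rest of $\Mcal'$ has codimension at least two. An infinite stabilizer gives nonscalar constant matrices with $Y'M=MY$. They are conjugate, since $\det M\neq0$. So $M$ maps a constant subspace of some dimension $0<k<n$ into a constant subspace of dimension $k$. Such matrices form a set of codimension at least $(d-2)k(n-k)$. This is at least two unless $(d,n)=(3,2)$. In that case the set is irreducible. Its general member is a nonsplit extension of two nonproportional scalar sections, and has finite stabilizer. The claim follows.

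By Hartogs' theorem, $F$ extends to $\Mcal$. Under scaling of $M$, the form $\Omega_0$ has degree $0$, while $\det^*dh$ and $\nu$ both have degree $dn^2$. So $F$ is homogeneous of degree $0$, hence constant.
\end{proof}

\subsection{Proof of Theorem \ref{theo:volume}}

Let $C$ be a connected component of the set of generic points of $\Bcal$, contained in $\Ccal_d(\pgot)$. It is convex and stable under multiplication by $\varepsilon\in(0,1]$. Only scalars stabilize a point of $\lambda_E^{-1}(C)$, since a splitting of $M_A$ would contradict genericity by Lemma \ref{lem:zeros}. So
$$
Z=\lambda_E^{-1}(C)/U(n)\longrightarrow C
$$
is a trivial bundle of compact manifolds $Z_\lambda$ of dimension $2g$.

Restrict $\Omega$ to Hermitian sections and to framings with $w_k=v_k^*$. Then $\sigma=\Omega/2i$ is real. By (\ref{eq:gauge}), it is unchanged when $v_k$ is multiplied by a positive function. It changes by $dt_k\wedge d\varphi$ when $v_k$ is multiplied by $e^{i\varphi}$. By Lemma \ref{lem:basic}, it descends to a closed form on a principal bundle over $Z$ with group $U(1)^{nd}/U(1)$. It induces a closed form $\sigma_\lambda$ on each $Z_\lambda$.

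Choose a connection $\vartheta$ on this bundle. Since $\sum t_k=0$, the one-form $\langle t,\vartheta\rangle$ is well defined. The form $\sigma-d\langle t,\vartheta\rangle$ is basic and closed. Its restriction $\sigma_\lambda-\langle\lambda,d\vartheta\rangle$ to $Z_\lambda$ thus has a constant cohomology class. Hence $[\sigma_\lambda]$ is an affine function of $\lambda\in C$.

Now identify $Z_{\varepsilon\lambda}$ with $\{A;\ \Lambda(\varepsilon,A)=\lambda\}/U(n)$. By \S\ref{sec:conclusion}, these manifolds form a smooth family over $[0,1]$, with fibre $F_\lambda/U(n)$ at $0$. By (\ref{eq:rescale}) and (\ref{eq:omega}),
$$
\varepsilon^{-1}\sigma_{\varepsilon\lambda}=\frac1{2i}\sum_{j,k}
\frac{dv_{j,k}^*\wedge\big(\lambda^j_k-\hat A_j(\varepsilon\lambda^j_k)\big)\,dv_{j,k}}
{v_{j,k}^*\big(1-\varepsilon\hat A'_j(\varepsilon\lambda^j_k)\big)v_{j,k}} .
$$
This extends smoothly to $\varepsilon=0$. There we may take for $(v_{j,k})_k$ an orthonormal eigenbasis of $A_j$. With $\xi^j_{lk}=v_{j,l}^*\,dv_{j,k}$, the limit is
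$$
-i\sum_j\sum_{k<l}(\lambda^j_k-\lambda^j_l)\ \overline{\xi^j_{lk}}\wedge\xi^j_{lk}.
$$
Up to a fixed normalization, this is the reduced Kirillov--Kostant form on $F_\lambda/U(n)$. It is nondegenerate, so $c_0\neq0$. By Lemma \ref{lem:constant}, every $\sigma_\lambda$ is then symplectic.

The volume $V_E(\lambda)$ of $(Z_\lambda,\sigma_\lambda)$ is a polynomial of degree at most $g$ on $C$, since $[\sigma_\lambda]$ is affine. With the normalization above, $\varepsilon^{-g}V_E(\varepsilon\lambda)$ tends to $V(\lambda)$ as $\varepsilon\to0$. Therefore $V_E$ is homogeneous of degree $g$, and $V_E=V$ on $C$.

Finally, $SL_n(\C)$ acting by congruence is a real form of $G$, so $m$ is a constant multiple of $|\nu|$. The fibre of $\det:\Mcal^+/SL_n(\C)\to\Hcal^+$ over $h$ is $Z_{\lambda(h)}$. It is empty outside the cone, by Theorem \ref{theo:main}. The nongeneric loci have measure zero. Integrating Lemma \ref{lem:constant} along the fibres proves the theorem.

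\section{The unitary problem}

We prove Theorem \ref{theo:unitary}. Let $E_\C=\C^*/r^{4\Z}$ and $\omega=dz/iz$. Let $D_k$ be the polar divisor of $b_k$, and put $\Ecal=\bigoplus_k\Ocal(D_k)$. We view $M=U-B$ as a morphism $\Ocal^n\to\Ecal$.

Along each boundary circle, the eigenvalues of the unitary matrix $U^{-1}B$ rotate monotonically, with total winding number $n$. This gives $n$ zeros on each circle. There are no others, since $\deg\Ecal=2n$. Abel's theorem gives
\begin{equation}\label{eq:abel}
\sum\alpha_k+\sum\beta_k=\sum\gamma_k .
\end{equation}

\subsection{Regular values}

Assume first that the $\gamma_k$ are distinct. Call $(\alpha,\beta)$ {\em generic} if the $\alpha_k$ are distinct, the $\beta_k$ are distinct, and there is no relation
$$
\sum_{k\in I}\alpha_k+\sum_{k\in J}\beta_k=\sum_{k\in L}\gamma_k,\qquad 0<|I|=|J|=|L|<n .
$$
We claim that generic points are regular values of the map $U\mapsto(\alpha,\beta)$ to the hypersurface (\ref{eq:abel}).

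Suppose that $\ell_a$ kills the tangent space of $U(n)$ at $U$. By complex linearity it kills all constant matrices. It also kills $MT$ for constant $T$. The space $H^0(\Ocal(D_k))$ has basis $1,b_k$, so these two kinds of morphisms span all morphisms $\Ocal^n\to\Ecal$. Lemma \ref{lem:duality} gives $Y'M=MY$.

The line bundles $\Ocal(D_k)$ have the same degree and are pairwise nonisomorphic. So $Y'$ is constant and diagonal. Comparing the coefficients of $1$ and $b_k$ gives $Y=Y'$ and $YU=UY$. If $Y$ were not scalar, $U$ would be block diagonal. Then (\ref{eq:abel}) for one block would contradict genericity. So $a$ is constant, which proves the claim.

\subsection{Degeneration of the annulus}

Put $\theta(z)=\prod_{k\geq0}(1-r^{4k}z)(1-r^{4k+4}/z)$ and
$$
b_{r,\gamma}(z)=-\frac{\kappa}{r}\ \frac{\theta(z)\,\theta(ze^{-i\gamma})}{\theta(r^2z)\,\theta(r^{-2}ze^{-i\gamma})},\qquad\kappa>0 .
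$$
This is a function of degree two on $E_\C$, with zeros $1$ and $e^{i\gamma}$. The reflection $z\mapsto r^{-2}/\bar z$ of $E_\C$ fixes both boundary circles, and it exchanges the zeros and the poles. So for a suitable $\kappa$, the function $b_{r,\gamma}$ is an Ahlfors function of phase $\gamma$. Any other Ahlfors function of that phase defines the same linear system. It therefore differs from $b_{r,\gamma}$ by an automorphism of the disc.

The product formula shows that, as $r\to0$, we have $\kappa\to1$ and
$$
b_{r,\gamma}(r^{-1}\zeta)\longrightarrow\zeta,\qquad b_{r,\gamma}(r\zeta)\longrightarrow e^{i\gamma}/\zeta ,
$$
uniformly near $|\zeta|=1$.

Move each $b_k$ to $b_{r,\gamma_k}$ through automorphisms of the disc, and then let $r$ decrease to $0$. This gives a continuous family of maps $U\mapsto(\alpha,\beta)$ over a compact interval. Where the zeros are simple, the derivatives in $U$ are continuous too. Put $\Gamma={\rm diag}(e^{i\gamma_k})$. The last map of the family sends $U$ to the spectra of $U_1=U$ and $U_2=U^{-1}\Gamma$.

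Generic points are regular values of this last map as well. Indeed, a covector $(a,a')$ that kills the differential satisfies $a(U_1)=a'(U_2)$. This matrix commutes with $U$ and $\Gamma$. So it is scalar unless $U$ is block diagonal. In particular, the last map is open near a general $U$, and it takes generic values.

\subsection{End of the proof}

Fix a generic point. The set of parameters for which it is attained is closed, because $U(n)$ is compact. It is open, because the point is a regular value. So conditions 1 and 2 are equivalent for generic $(\alpha,\beta)$. As in \S\ref{sec:conclusion}, analyticity shows that the matrices $U$ with generic zeros are dense, for both ends of the family. By compactness, the two conditions are equivalent whenever the $\gamma_k$ are distinct.

For arbitrary phases, note that a small change of $\gamma_k$ is realized by a small change of $b_k$. If 1 holds, perturb $B$ so that the phases become distinct, apply the previous case, and pass to the limit in $(U_1,U_2)$. If 2 holds, perturb $U_2$ so that $U_1U_2$ has distinct eigenvalues, perturb $B$ accordingly, and pass to the limit in $U$.

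\section{Examples}\label{sec:examples}

\subsection{Plane cubics: proof of Theorem \ref{theo:cubic}}

The sections of $\Ocal(D)$ are the quotients of linear forms by $s$. So a real symmetric hyperbolic section is $L/s$, where $L$ is a real symmetric pencil in three variables that is positive definite at the six lifted endpoints. Then $\det L$ is a hyperbolic form as in condition 1.

Conversely, the Helton--Vinnikov theorem \cite{HV} states that a ternary hyperbolic form of degree $n$ is the determinant of a real symmetric $n\times n$ pencil that is positive definite on its hyperbolicity cone. So condition 1 says that the divisor is the zero divisor of a hyperbolic section. Theorem \ref{theo:main} gives the result.

\subsection{Singular values: proof of Corollary \ref{coro:singular}}

Take the curve $y^2=f(x)$, with $\omega=dx/2y$, $\iota(x,y)=(x,-y)$ and $o_j=(e_j,0)$. Take for $I_1,I_2,I_3$ the real arcs lying over $[e_1,x_1]$, $[x_2,e_2]$, $[e_3,x_3]$, where $e_1<x_1<x_2<e_2$ and $x_3>e_3$.

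The functions $X_A$ are the functions $(Px+Q)/y$. Hyperbolicity means that $\|Px_j+Q\|^2<f(x_j)$ for $j=1,2,3$. This holds for some choice of arcs exactly when (\ref{eq:gap}) holds. Moreover,
$$
\det M_A=f(x)^{-q}\det\big(f(x)-(Px+Q)^*(Px+Q)\big),
$$
so $\lambda_E(A)=(\tau^1,\tau^2,\tau^3)$.

We have $\int_{e_3}^\infty dx/2\sqrt f=\varpi$. So, as the arcs vary, the sets $\Bcal$ fill the region defined by $\tau^1_1+\tau^2_1<\varpi$ and $\tau^3_1<\varpi$. On $\sing(p,q)$ the second inequality follows from the first. Theorem \ref{theo:main} gives the corollary.

\subsection{Vieta's formulas for matrix polynomials}

Let $P(x)=x^m+P_{m-1}x^{m-1}+\cdots+P_0$ have Hermitian $n\times n$ coefficients, with $m\geq2$. It is {\em hyperbolic} if there are $x_0<\cdots<x_m$ with $(-1)^{m-j}P(x_j)>0$. Then $\det P$ has $n$ roots in each interval $(x_{j-1},x_j)$. They form the $j$-th {\em spectral zone}. For $m=2$ this includes the overdamped systems of \cite{Duffin}, in which $P_1$ is the damping matrix and $P_0$ the stiffness matrix.

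\begin{corollary}\label{coro:vieta}
Let $\lambda^1,\ldots,\lambda^m,\mu$ be lists of $n$ real numbers, with $\max\lambda^j<\min\lambda^{j+1}$.
\begin{enumerate}
\item There is a hyperbolic $P$ with zones $\lambda^j$ such that $-P_{m-1}$ has spectrum $\mu$ if and only if $\mu$ is the spectrum of a sum of Hermitian matrices with spectra $\lambda^1,\ldots,\lambda^m$.
\item Suppose that all entries are positive. There is a hyperbolic $P$ with zones $\lambda^j$ such that $(-1)^mP_0$ has spectrum $\mu$ if and only if $\log\mu$ is the spectrum of a sum of Hermitian matrices with spectra $\log\lambda^1,\ldots,\log\lambda^m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take two projective lines with coordinates $x$ and $y$. On the first, choose disjoint arcs around the zones and points $o_j$ inside them. Put $s=\prod_j(x-o_j)$.

For 1, glue the lines tangentially at infinity, by identifying $1/x$ and $1/y$ to first order. The dualizing sheaf is generated by $\omega=(dx,-dy)$. On the second line take $o=\sum o_j$, and an arc whose interior contains $o$ and $\mu$. The matrix sections of $\Ocal(D)$ are the pairs
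$$
\Big(\frac{P(x)}{s(x)},\ \frac{P_my+P_{m-1}}{y-o}\Big),\qquad P=\sum_{k\leq m}P_kx^k .
$$
Positivity at the two endpoints of the last arc forces $P_m>0$. So a congruence makes $P$ monic. The zeros are then the zones of $P$ and the eigenvalues of $-P_{m-1}$. Their coordinates are $x-o_j$ and $o-y$. Theorem \ref{theo:main}, with $d=m+1$, gives the statement.

For 2, glue the lines transversally at $0$ and at $\infty$. Take $\omega=(dx/x,-dy/y)$ and $o=\prod o_j$, with all arcs in the positive half-lines. The second entry of a section becomes $(P_my-(-1)^mP_0)/(y-o)$. The coordinates are $\log(x/o_j)$ and $\log(o/y)$, and we conclude in the same way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} S. Agnihotri and C. Woodward, Eigenvalues of products of unitary matrices and quantum Schubert calculus, Math. Res. Lett. 5 (1998).

\bibitem{AMW} A. Alekseev, E. Meinrenken and C. Woodward, Linearization of Poisson actions and singular values of matrix products, Ann. Inst. Fourier 51 (2001).

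\bibitem{Belkale} P. Belkale, Local systems on $\mathbb P^1-S$ for $S$ a finite set, Compositio Math. 129 (2001).

\bibitem{CMZ} R. Coquereaux, C. McSwiggen and J.-B. Zuber, Revisiting Horn's problem, arXiv:1905.09662.

\bibitem{Duffin} R. J. Duffin, A minimax theory for overdamped networks, J. Rational Mech. Anal. 4 (1955).

\bibitem{DH} J. J. Duistermaat and G. J. Heckman, On the variation in the cohomology of the symplectic form of the reduced phase space, Invent. Math. 69 (1982).

\bibitem{EL} S. Evens and J.-H. Lu, Thompson's conjecture for real semisimple Lie groups, in The Breadth of Symplectic and Poisson Geometry, Progr. Math. 232 (2005).

\bibitem{Fulton} W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, Bull. Amer. Math. Soc. 37 (2000).

\bibitem{HV} J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, Comm. Pure Appl. Math. 60 (2007).

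\bibitem{Horn} A. Horn, Eigenvalues of sums of Hermitian matrices, Pacific J. Math. 12 (1962).

\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity, J. Differential Geom. 81 (2009).

\bibitem{Kl98} A. Klyachko, Stable bundles, representation theory and Hermitian operators, Selecta Math. 4 (1998).

\bibitem{Kl00} A. Klyachko, Random walks on symmetric spaces and inequalities for matrix spectra, Linear Algebra Appl. 319 (2000).

\bibitem{KT} A. Knutson and T. Tao, The honeycomb model of $GL_n(\C)$ tensor products I: proof of the saturation conjecture, J. Amer. Math. Soc. 12 (1999).

\bibitem{Markus} A. S. Markus, Introduction to the Spectral Theory of Polynomial Operator Pencils, Transl. Math. Monogr. 71, Amer. Math. Soc., 1988.

\bibitem{OSS} L. O'Shea and R. Sjamaar, Moment maps and Riemannian symmetric pairs, Math. Ann. 317 (2000).

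\bibitem{Paradan} P.-E. Paradan, Moment polytopes in real symplectic geometry II: applications to singular value inequalities, arXiv preprint, November 2021.

\bibitem{Polishchuk} A. Polishchuk, Poisson structures and birational morphisms associated with bundles on elliptic curves, Internat. Math. Res. Notices (1998).

\bibitem{Speyer} D. Speyer, Horn's problem, Vinnikov curves, and the hive cone, Duke Math. J. 127 (2005).

\end{thebibliography}

\end{document}
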